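\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\ov}{\overline}
\newcommand{\dert}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Tens}{T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
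\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Superpotentials beyond the Koszul case]{Higher preprojective algebras and superpotentials beyond the Koszul case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant and Iyama obtained the higher preprojective algebra of a Koszul $d$-hereditary algebra by differentiating a superpotential. We remove the Koszul hypothesis. To an algebra of global dimension $d$ we attach an explicit superpotential whose terms are cycles cut into $d+1$ paths. If the algebra is $d$-hereditary, then its derivatives generate all relations of the higher preprojective algebra, up to closure when the quiver has oriented cycles.

We then ask when an ordinary homogeneous superpotential is enough. For $d\ge2$ and a connected acyclic quiver, this happens exactly when the algebra is Koszul, or is $N$-Koszul with $d$ even. Finally, for each $d\ge3$ we give a $d$-hereditary algebra for which no ordinary superpotential works, homogeneous or not. This answers a question of Grant and Iyama.
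\end{abstract}

\maketitle

\section{Introduction}

The preprojective algebra of a quiver has two descriptions. The first is a presentation: one doubles the quiver and imposes the relation $\sum(aa^*-a^*a)$ \cite{GP}. The second is homological, and it makes sense for any finite-dimensional algebra $\Lambda$ of global dimension $d$. It gives the \emph{higher preprojective algebra} \cite{IO}
\[\Pi=\Tens_\Lambda(E),\qquad E=\Ext^d_\Lambda(\Lambda^*,\Lambda),\]
which is best behaved when $\Lambda$ is $d$-hereditary \cite{HIO}. One would like the first description to extend as well.

For $d=2$, Keller showed that $\Pi$ is the Jacobi algebra of a quiver with potential \cite{K}. For general $d$, Grant and Iyama proved the following \cite[Theorem A]{GI}. If $\Lambda=\F Q/I$ is \emph{Koszul} and $d$-hereditary, then $\Pi\cong\F\ov Q/(\partial_pW)$, where $W$ is a superpotential of degree $d+1$ and $p$ runs through the paths of length $d-1$. Thibault obtained this in the representation infinite case \cite{Th}. The recent survey \cite{CIM} still records a description by quiver and relations only in special cases. Without Koszulity there are differential graded models \cite{K,VdB2}, but for $d\ge3$ their potentials involve further arrows of nonzero cohomological degree. Grant and Iyama observed that one non-Koszul algebra of Vaso does give a higher Jacobi algebra. At the end of \cite[Section 3]{GI} they left open whether this can ever fail under their Ext-vanishing condition, which all $d$-hereditary algebras satisfy.

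Our first result needs no Koszulity and no grading. We allow a superpotential to be a combination of cycles cut into $d+1$ paths, written $[p_1|\cdots|p_{d+1}]$. To differentiate it, we symmetrize, delete the first $d-1$ segments, and multiply the last two. Let $(\Lambda\otimes K_n\otimes\Lambda)_n$ be the minimal bimodule resolution of $\Lambda$. The quiver $\ov Q$ of $\Pi$ has one new arrow $k^*$ for each element $k$ of a basis of $K_d$. Write the successive differentials as $k\mapsto\sum a_1\otimes k'\otimes b_1$, $k'\mapsto\sum a_2\otimes k''\otimes b_2$, and so on, and put
\begin{equation}\label{explicit}
W=\sum_k\sum\,[a_1|a_2|\cdots|a_d|b_d\cdots b_2b_1k^*],
\end{equation}
with the entries expanded in bases of paths for $\Lambda$ and $E$. This is one instance of an \emph{associated superpotential} (Definition \ref{def:assoc}). In the Koszul case the superpotential of \cite{GI} is another.

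\begin{thma}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $\Lambda=\F Q/I$ be any $d$-hereditary algebra and $W$ any associated superpotential. Then
\[\Pi\cong\F\ov Q\big/\,\ov{(\partial_{\mathbf p}W)},\]
where $\mathbf p$ runs through the $(d-1)$-tuples of paths, and the closure is taken with respect to powers of the arrow ideal. The closure can be omitted if $Q$ is acyclic, or if $I$ is homogeneous and $W$ is chosen homogeneous.
\end{thma}

\noindent
As in \cite{GI}, we prove this over a separable base algebra. Theorem \ref{thm:main} also presents $\Pi$ for an arbitrary $\Lambda$ of global dimension $d$. The proof rests on the fundamental class in the Hochschild homology group $H_d(\Lambda,E)$. Capping with such a class is the mechanism of Van den Bergh duality \cite{VdB1,TV}, and it was used to construct differential graded potentials in \cite{VdB2}.

Next we determine when the segments can be dispensed with. Fix $N\ge2$ and put $n_{2j}=jN$ and $n_{2j+1}=jN+1$. A \emph{Jacobi presentation of type $(N,\ell)$} presents $\Pi$ by the derivatives of order $\ell-N$ of an ordinary superpotential of degree $\ell$ (Definition \ref{def:jac}).

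\begin{thmb}[Theorems \ref{thm:nkos} and \ref{thm:converse}]
Let $\Lambda=\F Q/I$ be a ring-indecomposable $d$-hereditary algebra with $d\ge2$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Lambda$ is $N$-Koszul, and $N=2$ or $d$ is even.
\item $\Pi$ has a Jacobi presentation of type $(N,\ell)$ with $\ell\ge n_{d+1}$.
\end{enumerate}
If $Q$ is acyclic, they are also equivalent to:
\begin{enumerate}[\rm(c)]
\item $\Pi$ has a Jacobi presentation of type $(N,\ell)$ for some $\ell$.
\end{enumerate}
\end{thmb}

For $N=2$, the implication (b)$\Rightarrow$(a) is the converse of the theorem of Grant and Iyama. For $N>2$, the implication (a)$\Rightarrow$(b) extends their theorem and explains Vaso's example. It is a counterpart of the fact that $N$-Koszul Calabi--Yau algebras come from superpotentials \cite{DV,BSW}, and it includes the case where $\Pi$ is finite-dimensional. The descent of Koszulity from $\Pi$ to $\Lambda$ was studied in \cite{Th,DS}. Quivers of $d$-hereditary algebras can have oriented cycles \cite{To}, and for such quivers we do not settle (c)$\Rightarrow$(a) in general; see Remark \ref{rem:cycles}.

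Inhomogeneous superpotentials, which are needed already for $d=2$, do not repair the situation in higher dimension. The following answers the question of Grant and Iyama, and shows that Theorem A requires some widening of their definition.

\begin{thmc}[Theorem \ref{thm:counter}]
For every $d\ge3$ there is a $d$-representation infinite algebra with acyclic quiver whose completed higher preprojective algebra is not a higher Jacobi algebra of any ordinary superpotential, homogeneous or not.
\end{thmc}

\section{Preliminaries}

Throughout, $\F$ is a field, $S$ is a separable $\F$-algebra, and $\otimes$ means $\otimes_S$. For an algebra $A$ we write $A^\en$ for its enveloping algebra. Thus $S^\en$ is semisimple. Paths are composed from left to right. References to \cite{GI} follow the numbering of its arXiv version.

\subsection{Cyclic tensors}

For an $S^\en$-module $X$, let $X^\vee=\Hom_{S^\en}(X,S^\en)$ and $c(X)=X/[S,X]$. We write $[x_1|\cdots|x_n]$ for the class of $x_1\otimes\cdots\otimes x_n$ in $c(X_1\otimes\cdots\otimes X_n)$, and $\rho$ for the rotation
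\[[x_1|x_2|\cdots|x_n]\mapsto[x_2|\cdots|x_n|x_1].\]
Each $f\in X^\vee$ gives a map $c(X\otimes Y)\to c(S^\en\otimes Y)\cong Y$, written $z\mapsto f\cdot z$. The \emph{coefficient space} of $z$ in $Y$ is the $S^\en$-submodule generated by all the $f\cdot z$. By rotating, we can take the coefficient space of a cyclic tensor in any slot.

\begin{lemma}\label{lem:coef}
Let $z\in c(X\otimes Y)$ and let $g:Y\to Y'$ be $S^\en$-linear. Then $(1\otimes g)z=0$ if and only if $g$ kills the coefficient space of $z$ in $Y$.
\end{lemma}

\begin{proof}
We have $g(f\cdot z)=f\cdot(1\otimes g)z$. Since $X$ is a summand of a free $S^\en$-module, an element of $c(X\otimes Y')$ killed by every $f$ is zero.
\end{proof}

\subsection{Higher preprojective algebras}

Let $V$ be a finite-dimensional $S^\en$-module, $T=\Tens_S(V)$ and $\m=T_{\ge1}$. We fix an algebra $\Lambda=T/I$ of global dimension $d\ge1$, with $\m^r\subseteq I\subseteq\m^2$ for some $r$. Let
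\[0\to P_d\xrightarrow{\delta_d}\cdots\xrightarrow{\delta_1}P_0,\qquad P_n=\Lambda\otimes K_n\otimes\Lambda,\quad K_0=S,\]
be its minimal bimodule resolution, and put $P^\dagger=\Hom_{\Lambda^\en}(P,\Lambda^\en)$. We recall the following from \cite[Lemmas 2.3, 2.9 and Section 3.1]{GI}. We have $E\cong\Ext^d_{\Lambda^\en}(\Lambda,\Lambda^\en)$. Hence
\[E=F/L,\qquad F=P_d^\dagger=\Lambda\otimes K_d^\vee\otimes\Lambda,\qquad L=\operatorname{Im}\delta_d^\dagger\subseteq\rad F.\]
Put $\ov V=V\oplus K_d^\vee$ and $\ov T=\Tens_S(\ov V)$. We give $V$ \emph{weight} $0$ and $K_d^\vee$ weight $1$, so that the weight $1$ part of $\ov T$ is $\ov T^{(1)}=T\otimes K_d^\vee\otimes T$. There is a surjection $\pi:\ov T\to\Pi$ which takes the weight grading to the tensor grading. Its kernel is generated by $I$ together with any subset of $\ov T^{(1)}$ whose image generates the bimodule $L$. We write $\rr=\pi(\ov T_{\ge1})$. When $T=\F Q$, we write $\ov T=\F\ov Q$.

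If $\Lambda$ is $d$-hereditary, then by \cite[proof of Corollary 4.3]{GI} it satisfies
\begin{equation}\label{van}
\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)=0\qquad\text{for }2\le i\le d-1.
\end{equation}

\subsection{$N$-Koszul algebras}

Fix $N\ge2$. For an $S^\en$-module $U$, a submodule $R\subseteq U^N$ and $n\ge N$, put
\[R_n=\bigcap_{a+b=n-N}U^a\otimes R\otimes U^b,\]
and put $R_n=U^n$ for $n<N$.

\begin{lemma}\label{lem:tor}
Let $A=\Tens_S(U)/H$, where $H$ is a homogeneous ideal living in degrees at least $N$, and let $R=H\cap U^N$. Then $\Tor^A_i(S,S)$ lives in degrees at least $n_i$, and its degree $n_i$ part contains $R_{n_i}$. For $i\ge2$ it is a subquotient of $H$. These statements respect any further grading.
\end{lemma}

\begin{proof}
With $J=\Tens_S(U)_{\ge1}$, we have (see \cite{BK})
\[\Tor_{2j}\cong\frac{H^j\cap JH^{j-1}J}{JH^j+H^jJ}\quad(j\ge1),\qquad
\Tor_{2j+1}\cong\frac{JH^j\cap H^jJ}{H^{j+1}+JH^jJ}\quad(j\ge0).\]
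The numerator for $\Tor_i$ contains $R_{n_i}$ and lives in degrees at least $n_i$. The denominator lives in degrees greater than $n_i$.
\end{proof}

An algebra $\Tens_S(U)/(R)$ is \emph{$N$-Koszul} if $\Tor_i(S,S)$ is concentrated in degree $n_i$ for all $i$. So $2$-Koszul means Koszul. We also apply the term to any algebra isomorphic to such an algebra.

If $\Lambda=T/(R)$ is $N$-Koszul, its minimal bimodule resolution has $K_i=R_{n_i}$ and
\begin{equation}\label{kosres}
\delta_i=\begin{cases}\lambda-\lambda'&\text{if $i$ is odd,}\\ \sum_{a+b=N-1}\lambda^a\lambda'^{\,b}&\text{if $i$ is even.}\end{cases}
\end{equation}
Here $\lambda,\lambda':\Lambda\otimes R_n\otimes\Lambda\to\Lambda\otimes R_{n-1}\otimes\Lambda$ move the first, respectively last, tensor factor of $R_n$ into the adjacent copy of $\Lambda$. See \cite[Sections 2 and 4]{BM}, and \cite{BG} for a general base $S$.

\section{Higher preprojective algebras as segmented Jacobi algebras}

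In this section we construct the superpotential of an arbitrary algebra $\Lambda$ and prove Theorem A.

\subsection{Segmented superpotentials}

\begin{definition}\label{def:seg}
Let $B=\Tens_S(U)$, with multiplication $\mu$, and let $n\ge2$. A \emph{segmented superpotential of degree $n$} is an element $W\in c(B^{\otimes n})$. Put $\varphi(W)=\sum_{i=0}^{n-1}(-1)^{(n-1)i}\rho^iW$. The \emph{derivatives} of $W$ are the elements
\[\partial_fW=f\cdot(1^{\otimes(n-2)}\otimes\mu)\varphi(W)\in B,\qquad f\in(B^{\otimes(n-2)})^\vee.\]
They generate the \emph{Jacobi ideal} $\JJ(W)$ of $B$.
\end{definition}

For a path algebra it suffices to let $f$ run through the functionals dual to $(n-2)$-tuples $\mathbf p$ of paths, trivial paths included. This gives the derivatives $\partial_{\mathbf p}W$ of the introduction. If $W\in c(U^n)$, then $\JJ(W)$ is the $(n-2)$-Jacobi ideal of \cite[Definition 3.5]{GI}. Segmented superpotentials are much more flexible than ordinary ones, so the content of Theorem A lies in the specific $W$ that we now construct.

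\subsection{The associated superpotential}

For an $S$-algebra $B$ and a $B^\en$-module $M$, the space $c(B^{\otimes n}\otimes M)$ has the face maps
\begin{align*}
\mu_0[a_1|\cdots|a_n|m]&=[a_2|\cdots|a_n|ma_1],\\
\mu_j[a_1|\cdots|a_n|m]&=[a_1|\cdots|a_ja_{j+1}|\cdots|a_n|m]\qquad(1\le j\le n-1),\\
\mu_n[a_1|\cdots|a_n|m]&=[a_1|\cdots|a_{n-1}|a_nm].
\end{align*}
Let $\BB_n=\Lambda^{\otimes(n+2)}$ be the unnormalized bar resolution relative to $S$. It is a projective bimodule resolution because $S^\en$ is semisimple. We have $\BB_n\otimes_{\Lambda^\en}M=c(\Lambda^{\otimes n}\otimes M)$ with differential $\sum(-1)^j\mu_j$, and the homology of this complex is $H_n(\Lambda,M)$.

Computing instead with $P\otimes_{\Lambda^\en}M\cong\Hom_{\Lambda^\en}(P^\dagger,M)$, we obtain an isomorphism
\begin{equation}\label{rep}
H_d(\Lambda,M)\cong\Hom_{\Lambda^\en}(E,M),
\end{equation}
natural in $M$. The \emph{fundamental class} $\omega\in H_d(\Lambda,E)$ corresponds to $1_E$. It is represented in $P_d\otimes_{\Lambda^\en}E=c(K_d\otimes E)$ by the image of the coevaluation element $\coev\in c(K_d\otimes K_d^\vee)$. For a quiver, $\coev=\sum_k[k|k^*]$.

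\begin{definition}\label{def:assoc}
A \emph{fundamental cycle} is a cycle $z\in c(\Lambda^{\otimes d}\otimes E)$ which represents $\omega$ and satisfies $\mu_jz=0$ for $1\le j\le d-1$. An \emph{associated superpotential} of $\Lambda$ is an element
\[W=(\sigma^{\otimes d}\otimes\sigma_E)z\in c(T^{\otimes d}\otimes\ov T^{(1)})\subseteq c(\ov T^{\otimes(d+1)}),\]
where $z$ is a fundamental cycle, and $\sigma:\Lambda\to T$ and $\sigma_E:E\to\ov T^{(1)}$ are $S^\en$-linear sections of $\pi$.
\end{definition}

If $I$ is homogeneous, we call $W$ \emph{homogeneous} when the resolution $P$, the cycle $z$ and the sections all respect the induced gradings.

\begin{proposition}\label{prop:exist}
Formula \eqref{explicit} defines a fundamental cycle, so associated superpotentials always exist. If $\Lambda$ is Koszul, then the superpotential $\coev\in c(\ov V^{d+1})$ of \cite[Definition 3.8]{GI} is a homogeneous associated superpotential.
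\end{proposition}

\begin{proof}
Write $\mu_0,\dots,\mu_n$ also for the faces of $\BB_n$, where $\mu_0:\BB_0\to\Lambda$ is the multiplication. Define bimodule maps $\iota_n:P_n\to\BB_n$ by $\iota_0=1$ and
\[\iota_n(k)=1\otimes\iota_{n-1}\delta_n(k)\qquad(k\in K_n).\]
We claim that $\mu_0\iota_n=\iota_{n-1}\delta_n$ and that $\mu_j\iota_n=0$ for $1\le j\le n$. The first equality is clear. By induction, all faces of $y=\iota_{n-1}\delta_n(k)$ vanish. So $\mu_j(1\otimes y)=1\otimes\mu_{j-1}y=0$ for $j\ge1$, which proves the claim.

Thus $\iota$ is a comparison map, and $(\iota_d\otimes1)(\coev)$ is a fundamental cycle. Unwinding the recursion gives $\iota_d(k)=\sum1\otimes a_1\otimes\cdots\otimes a_d\otimes b_d\cdots b_1$, which is \eqref{explicit}.

In the Koszul case the inclusions $K_n\subseteq V^n\subseteq\Lambda^{\otimes n}$ give another comparison map $P\to\BB$. It is killed by $\mu_1,\dots,\mu_{n-1}$ in degree $n$, so the second assertion follows in the same way.
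\end{proof}

\subsection{The presentation}

\begin{theorem}\label{thm:main}
Let $\Lambda=T/I$ have global dimension $d$, and let $W$ be an associated superpotential.
\begin{enumerate}[\rm(a)]
\item We have $\Ker\pi=\JJ(W)+(I)$.
\item If \eqref{van} holds, then $\Ker\pi=\JJ(W)+(\m^n)$ for every $n\ge r$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first sorts the derivatives by weight. Let $\RR_0\subseteq T$ be the sum, over $1\le j\le d-1$, of the coefficient spaces of $\mu_jW$ in slot $j$. Let $\RR_1\subseteq\ov T^{(1)}$ be the coefficient space in the last slot of
\[D=\mu_dW+(-1)^d\mu_0W.\]

\begin{lemma}\label{lem:split}
The ideal $\JJ(W)$ is generated by $\RR_0+\RR_1$, and it is contained in $\Ker\pi$.
\end{lemma}

\begin{proof}
Expand $(1\otimes\mu)\varphi(W)$. The terms coming from $\rho^0$ and $\rho^1$ add up to $D$. For $1\le j\le d-1$, the term coming from $\rho^{j+1}$ is, up to sign, the rotation of $\mu_jW$ that brings slot $j$ to the end. Its factor of weight $1$ is in slot $d-j$, while that of $D$ is in slot $d$. So these $d$ tensors lie in distinct summands for the decomposition of $\ov T^{\otimes(d-1)}$ by the weights of the slots. The coefficient space of their sum is therefore $\RR_0+\RR_1$.

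Apply $\pi$ to slot $j$ of $\mu_jW$. The result is obtained from $\mu_jz=0$ by applying sections to the other slots, so it vanishes. Similarly, applying $\pi$ to the last slot of $D$ gives zero, since $\mu_dz+(-1)^d\mu_0z=0$. Now use Lemma \ref{lem:coef}.
\end{proof}

The second lemma says that a fundamental cycle detects square-zero extensions.

\begin{lemma}\label{lem:cap}
Assume \eqref{van} and $d\ge2$. Let $M$ be a $\Lambda^\en$-module, $\eta:\Lambda\otimes\Lambda\to M$ a Hochschild $2$-cocycle relative to $S$, and $z$ a fundamental cycle. For $1\le j\le d-1$, let $\eta_j(z)$ be the result of applying $\eta$ to slots $j$ and $j+1$ of $z$. If $\eta_j(z)=0$ for all $j$, then $\eta$ is a coboundary.
\end{lemma}

\begin{proof}
Regard the class $[\eta]$ as a morphism $\Lambda\to M[2]$ in the derived category of bimodules. We first show that
\begin{equation}\label{cap}
\Ext^2_{\Lambda^\en}(\Lambda,M)\to\Tor^{\Lambda^\en}_{d-2}(M,E),\qquad[\eta]\mapsto([\eta]\dert_{\Lambda^\en}E)(\omega)
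\end{equation}
is injective.

There is a natural isomorphism $\mathbb R\!\Hom_{\Lambda^\en}(\Lambda,-)\cong-\dert_{\Lambda^\en}P^\dagger$. It takes $1_\Lambda$ to a class $u\in H^0(\Lambda\dert_{\Lambda^\en}P^\dagger)$, and by naturality it takes $[\eta]$ to $([\eta]\dert1)(u)$. The truncation $P^\dagger\to E[-d]$ takes $u$ to $\pm\omega$. So \eqref{cap} is, up to sign, the map
\[H^2(M\dert_{\Lambda^\en}P^\dagger)\to H^2(M\dert_{\Lambda^\en}E[-d]).\]
By \eqref{van}, the kernel $Y$ of $P^\dagger\to E[-d]$ has cohomology only in degrees at most $1$. Hence $H^2(M\dert_{\Lambda^\en}Y)=0$, and \eqref{cap} is injective.

We now compute \eqref{cap}. The complex $G=\BB\otimes_\Lambda M\otimes_\Lambda\BB$ is a projective bimodule resolution of $M$. Let $\Delta:\BB\to\BB\otimes_\Lambda\BB$ be the usual deconcatenation diagonal. Then
\[(1\otimes\eta\otimes1)(\Delta\otimes1)\Delta:\BB\to G[2]\]
is a chain map whose composite with the augmentation of $G$ is $\eta$. After applying $-\otimes_{\Lambda^\en}E$, it sends $z$ to $\sum_j\eta_j(z)=0$. Therefore $[\eta]=0$.
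\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $L'$ be the subbimodule of $F$ generated by the image of $\RR_1$. By Lemma \ref{lem:split} we have $L'\subseteq L$, and it suffices to prove equality. Let $q:\ov T^{(1)}\to F/L'$ be the projection, and put
\[z'=(1\otimes q\sigma_E)z\in c(\Lambda^{\otimes d}\otimes F/L').\]
We have $\mu_jz'=0$ for $1\le j\le d-1$, because the same holds for $z$. Moreover
\[\mu_dz'+(-1)^d\mu_0z'=(\pi^{\otimes(d-1)}\otimes q)D=0,\]
because $q$ kills $\RR_1$. Thus $z'$ is a cycle, and it maps to $z$ under $F/L'\to E$. By \eqref{rep}, its class is a section of $F/L'\to E$. So $L/L'$ is a direct summand of $F/L'$ contained in the radical, and hence is zero.

(b) If $d=1$, then $I=0$ and (a) suffices. Let $d\ge2$. Put
\[I'=T\RR_0T+\m I+I\m\subseteq I,\qquad M=I/I'.\]
Then $T/I'$ is a finite-dimensional square-zero extension of $\Lambda$ by $M$, with cocycle
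\[\eta(a\otimes b)=\sigma(a)\sigma(b)-\sigma(ab)\bmod I'.\]
Apply each of the two terms of $\eta$, viewed as maps to $T/I'$, to slots $j$ and $j+1$ of $z$. The first gives zero by Lemma \ref{lem:coef}, since $\RR_0\subseteq I'$. The second gives zero since $\mu_jz=0$. As $M$ is an $S^\en$-summand of $T/I'$, we get $\eta_j(z)=0$.

By Lemma \ref{lem:cap}, the map $T/I'\to\Lambda$ has an algebra section. This section is surjective modulo the square of the radical, since $I\subseteq\m^2$. So it is surjective, and $M=0$.

We have shown that $I=T\RR_0T+\m I+I\m$. Iterating gives $I\subseteq T\RR_0T+\m^n$ for all $n$, and therefore
\begin{equation}\label{old}
I=T\RR_0T+\m^n\qquad\text{for all }n\ge r.
\end{equation}
The assertion now follows from (a).
\end{proof}

\begin{corollary}\label{cor:main}
If $\Lambda$ satisfies \eqref{van}, for instance if it is $d$-hereditary, then $\Ker\pi$ is the closure of $\JJ(W)$ in the $\ov T_{\ge1}$-adic topology. We have $\Ker\pi=\JJ(W)$ if $\m$ is nilpotent, or if $I$ and $W$ are homogeneous.
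\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(b), $\Ker\pi$ contains $\JJ(W)$ and lies in its closure. In each fixed weight, $\rr^n$ vanishes for large $n$, because $\m^r\subseteq I$. So $\bigcap_n\rr^n=0$, that is, $\Ker\pi$ is closed.

The case where $\m$ is nilpotent is immediate. In the homogeneous case $\RR_0$ is a graded subspace of $T$. Comparing degrees in \eqref{old} then gives $I=T\RR_0T$.
\end{proof}

By Proposition \ref{prop:exist}, this contains \cite[Theorem A]{GI}.

\begin{example}
Let $Q=[1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4]$ and $\Lambda=\F Q/(\alpha\beta\gamma)$, so that $d=2$. There is one new arrow $\kappa:4\to1$, and \eqref{explicit} gives
\[W=[\alpha|\beta|\gamma\kappa]+[\alpha\beta|\gamma|\kappa]-[\alpha\beta|e_3|\gamma\kappa].\]
The derivatives with respect to $\kappa,\alpha,\beta,\gamma$ are $\alpha\beta\gamma$, $\beta\gamma\kappa$, $\gamma\kappa\alpha$, $\kappa\alpha\beta$. The only other nonzero derivative is $\partial_{e_3}W=-\gamma\kappa\alpha\beta$, which is redundant. We recover the Jacobi algebra of the potential $\alpha\beta\gamma\kappa$.
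\end{example}

\section{Homogeneous superpotentials}

We now return to superpotentials without segments and prove Theorem B.

\subsection{Higher preprojective algebras of $N$-Koszul algebras}

The downward induction in the next proof is adapted from \cite[Theorem 3.14]{GI}.

\begin{theorem}\label{thm:nkos}
Let $\Lambda=T/(R)$ be $N$-Koszul of global dimension $d\ge2$, with $N=2$ or $d$ even, and assume \eqref{van}. Put $\ell=n_d+1=n_{d+1}$ and
\[w=\sum_{i=0}^{\ell-1}(-1)^{di}\rho^i(\coev)\in c(\ov V^\ell),\]
where $\coev\in c(K_d\otimes K_d^\vee)\subseteq c(V^{\ell-1}\otimes K_d^\vee)$. Then $\rho w=(-1)^dw$, and
\[\Pi\cong\ov T\big/\big(f\cdot w\mid f\in(\ov V^{\ell-N})^\vee\big).\]
\end{theorem}

\begin{proof}
The symmetry of $w$ is immediate, and the parity assumption gives $\ell-N=n_{d-1}$. As in Lemma \ref{lem:split}, we sort the terms of $w$ by the position of the factor $K_d^\vee$.

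For $0\le i<N$, this factor is among the last $N$ slots of $\rho^i(\coev)$. The sum of these terms of $w$ lies in $c(K_{d-1}\otimes\ov T^{(1)})$. By \eqref{kosres}, its image in
\[c(K_{d-1}\otimes F)=P_{d-1}\otimes_{\Lambda^\en}F\cong\Hom_{\Lambda^\en}(P_{d-1}^\dagger,F)\]
is $\pm(\delta_d\otimes1)(\coev)$, which corresponds to $\pm\delta_d^\dagger$. So the image in $F$ of its coefficient space generates $L$.

The terms with $N\le i<\ell$ have the factor $K_d^\vee$ in distinct positions among the first $\ell-N$ slots. By Lemma \ref{lem:coef}, the coefficient space of the $i$th term is the smallest $Y\subseteq V^N$ such that $K_d\subseteq V^{i-N}\otimes Y\otimes V^{n_d-i}$. Let $R'$ be the sum of these spaces. Then $R'\subseteq R$, and it remains to prove equality.

Put $K_i'=R'_{n_i}\subseteq K_i$. By construction $K_d'=K_d$. Suppose that $K_i'=K_i$ for some $3\le i\le d$. Then \eqref{kosres} gives $\delta_i(P_i)\subseteq\Lambda\otimes K'_{i-1}\otimes\Lambda$. So the projection
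\[P_{i-1}\to\Lambda\otimes(K_{i-1}/K'_{i-1})\otimes\Lambda\]
is a cocycle with values in a finitely generated projective bimodule. By \eqref{van} it factors through $\delta_{i-1}$. By minimality of $P$, its image then lies in the radical. As it is surjective, $K'_{i-1}=K_{i-1}$. By induction, $R'=K_2'=K_2=R$.
\end{proof}

\subsection{Jacobi presentations}

For the rest of this section, $\Lambda=\F Q/I$ is ring-indecomposable and $d$-hereditary, $d\ge2$, and $S=\F Q_0$. For a path $p$, let $\partial_p$ be the linear map which sends $pq$ to $q$ and kills the paths not beginning with $p$.

\begin{definition}\label{def:jac}
Let $2\le N\le\ell$. A \emph{Jacobi presentation of $\Pi$ of type $(N,\ell)$} is an algebra isomorphism
\[\F Q'/(\partial_pw\mid p\text{ a path of length }\ell-N)\cong\Pi\]
that takes the arrow ideal onto $\rr$. Here $Q'$ is a finite quiver, and $w$ is a linear combination of cycles of length $\ell$ with $\rho w=\pm w$.
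\end{definition}

We do not ask for any compatibility with the tensor grading. The convention of \cite{GI,BSW} is $\rho w=(-1)^{\ell-1}w$, while for ordinary potentials it is $\rho w=w$. We allow both signs.

\begin{remark}
If $Q$ is acyclic, then the condition on the arrow ideal is automatic. Indeed, $K_d$ is a subquotient of $\m$, so $\ov Q$ has no loops. The one-dimensional $\Pi$-modules are then the vertex simples. They have no self-extensions, and $\rr$ is the intersection of their annihilators. A loop in $Q'$ would give a self-extension of a one-dimensional module. So $Q'$ has no loops either, and its arrow ideal has the same description.
\end{remark}

\begin{theorem}\label{thm:converse}
Suppose that $\Pi$ has a Jacobi presentation of type $(N,\ell)$, and that either $\ell\ge n_{d+1}$ or $Q$ is acyclic. Then $\Lambda$ is $N$-Koszul, and $N=2$ or $d$ is even.
\end{theorem}

We fix a Jacobi presentation and first make it compatible with the weights. Let
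\[A=\gr\Pi=\bigoplus_{n\ge0}\rr^n/\rr^{n+1}.\]
This algebra is bigraded by degree and weight, with $A_0=S$ and $A_1=\ov V$. Passing to associated graded algebras identifies $A$ with the graded algebra in Definition \ref{def:jac}. This has two consequences.
\begin{enumerate}[(i)]
\item We have $A=\F\ov Q/(\ov R)$, where $\ov R\subseteq\ov V^N$ is spanned by the derivatives of an element $w\in c(\ov V^\ell)$ with $\rho w=\pm w$. Since $w\in\ov V^{\ell-N}\otimes\ov R$, rotating shows that $w\in\ov R_\ell$.
\item There is an algebra isomorphism $\theta:A\to\Pi$ with $\theta(A_{\ge n})=\rr^n$ which induces the identity on associated graded algebras.
\end{enumerate}
The weight $0$ part of $A$ is $\gr\Lambda$. The composite
\[\gr\Lambda\subseteq A\xrightarrow{\ \theta\ }\Pi\twoheadrightarrow\Lambda\]
induces the identity on associated graded algebras, so it is an isomorphism. We may therefore identify $\Lambda$ with the weight $0$ part $\F Q/(R)$ of $A$, where $R=\ov R\cap V^N$. We have $R\ne0$ since $d\ge2$, and so $w\neq0$. The bar complex shows that $\Tor_i^\Lambda(S,S)$ is the weight $0$ part of $\Tor_i:=\Tor^A_i(S,S)$.

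We use the following result, in which $(-)^\circ=\Hom_{\Pi^{\rm op}}(-,\Pi)$, and $S_x$ and $S_x'$ are the right and left simple modules at a vertex $x$.

\begin{proposition}[{\cite[Theorems 4.9, 4.12 and Proposition 4.11]{GI}}]\label{prop:GI}
The $\Pi$-module $S_x$ has a projective resolution $G_\bullet$ with the following properties. The modules $G_0,\dots,G_{d+1}$ are finitely generated, and $G_0\cong G_{d+1}\cong e_x\Pi$. The image of $G_{i+1}$ lies in $G_i\rr$ for $0\le i\le d+1$. The sequence
\[G_0^\circ\to G_1^\circ\to\cdots\to G_{d+1}^\circ\to S'_x\to0\]
is exact.
\end{proposition}

From this we obtain a symmetry of Betti numbers, as for Artin--Schelter regular algebras and in the proof of \cite[Theorem 4.21]{GI}. Let $t_i^{xy}(u,v)$ be the Hilbert series of $e_x\Tor_ie_y$, where $u$ records the degree and $v$ the weight.

\begin{lemma}\label{lem:sym}
There is an integer $g$ such that, for all vertices $x,y$ and all $0\le i\le d+1$,
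\[t^{yx}_{d+1-i}(u,v)=u^gv\,t_i^{xy}(u^{-1},v^{-1}).\]
\end{lemma}

\begin{proof}
Identify $A$ with $\Pi$ as ungraded algebras by $\theta$. Let $X_\bullet$ be the minimal bigraded projective resolution of $S_x$ over $A$. A comparison map $X_\bullet\to G_\bullet$ induces isomorphisms on $\Tor(S_x,S)$. So in homological degrees at most $d+1$ it is an isomorphism modulo $\rr$, and hence modulo $\rr^2$. In particular $X_0,\dots,X_{d+1}$ are finitely generated, and $X_{d+1}$ is a copy of $e_xA$ generated in some bidegree $(g_x,h_x)$.

The complex $X_0^\circ\to\cdots\to X_{d+1}^\circ$ is exact at positions $1,\dots,d$, because its cohomology there agrees with that of $G_\bullet^\circ$. Its final cokernel $C$ satisfies $C/\rr^2C\cong S_x'$. Thus $\rr C=\rr^2C$, and the graded Nakayama lemma gives $C\cong S_x'$. All the differentials are radical. The first one is nonzero, and $X_0^\circ$ is indecomposable. So this complex consists of the first $d+2$ terms of the minimal bigraded resolution of a shift of $S_x'$. It follows that
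\[t^{yx}_{d+1-i}(u,v)=u^{g_x}v^{h_x}\,t_i^{xy}(u^{-1},v^{-1}).\]

Applying this twice gives $t_1^{xy}=u^{g_y-g_x}v^{h_y-h_x}t_1^{xy}$. Since $Q$ is connected, $(g_x,h_x)=(g,h)$ is independent of $x$. As $\Tor_1=\ov V$ has a nonzero part of weight $1$, so does $\Tor_d$ in weight $h-1$, and hence $h\ge1$. As $\Tor_d$ has a nonzero part of weight $0$, so does $\Tor_1$ in weight $h$, and hence $h\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemma \ref{lem:sym}, $\Tor_{d+1}$ is concentrated in degree $g$, and $\Tor_d$ in degree $g-1$. By Lemma \ref{lem:tor}, $g\ge n_{d+1}$. Since $0\ne w\in\ov R_\ell$, we have $\ov R_n\ne0$ for all $n\le\ell$.

Suppose first that $\ell\ge n_{d+1}$. Then Lemma \ref{lem:tor} gives $g=n_{d+1}$ and $g-1=n_d$. So $n_{d+1}-n_d=1$, which means that $N=2$ or $d$ is even. In both cases $n_i+n_{d+1-i}=n_{d+1}$ for $0\le i\le d+1$. By Lemmas \ref{lem:tor} and \ref{lem:sym}, $\Tor_i$ lives in degrees at least $n_i$ and at most $g-n_{d+1-i}=n_i$. Taking weight $0$ parts shows that $\Lambda$ is $N$-Koszul.

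It remains to rule out the case where $Q$ is acyclic and $\ell<n_{d+1}$. Choose $i$ with $n_i\le\ell<n_{i+1}$, and put $s=\ell-n_i$. Then $2\le i\le d$ and $s<N$. Also $g>\ell$, so
\begin{equation}\label{longer}
g-n_i>s.
\end{equation}
Call a path of $Q$ \emph{active} if some subpath of it occurs, with nonzero coefficient, in an element of $R$. Active paths exist. Since $Q$ is acyclic, there is a longest one, say $\gamma$.

Let $\gamma_0$ be a subpath of $\gamma$ which occurs in an element of $R$, and let $p$ be the initial subpath of $\gamma_0$ of length $s$. Since $\ov R$ is spanned by derivatives of $w$, the path $\gamma_0$ is part of a cycle occurring in $w$. After rotating, we find a cycle $pq$ occurring in $w$. So $q$ occurs in $\partial_pw\in\ov R_{n_i}$. As $Q$ is acyclic, $q$ has weight $m\ge1$.

Say that $p$ goes from $y$ to $x$. The space $\ov R_{n_i}$ is graded by weight, so Lemma \ref{lem:tor} shows that $e_x\Tor_ie_y$ is nonzero in bidegree $(n_i,m)$. By Lemma \ref{lem:sym}, $e_y\Tor_{d+1-i}e_x$ is nonzero in bidegree $(g-n_i,1-m)$. Hence $m=1$, and
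\[e_y\Tor^\Lambda_{d+1-i}(S,S)e_x\ne0\quad\text{in degree }g-n_i.\]

If $i=d$, then this degree is $1$, and \eqref{longer} gives $s=0$. So $x=y$ and $Q$ has a loop, which is impossible. If $i<d$, then by Lemma \ref{lem:tor} some path $p'$ from $y$ to $x$ of length $g-n_i$ occurs in an element of the ideal $(R)$. This path is active, and it is longer than $p$ by \eqref{longer}. Replacing $p$ by $p'$ in $\gamma$ gives a longer active path, a contradiction.
\end{proof}

Theorems \ref{thm:nkos} and \ref{thm:converse} together prove Theorem B.

\begin{remark}\label{rem:cycles}
For $N=2$, acyclicity can be weakened to the existence of one simple $\Lambda$-module $S_x$ with $\Ext^j_\Lambda(S_x,S_x)=0$ for all $j>0$. Indeed, suppose that $\ell\le d$. Since $X_{d+1}\neq0$ in the proof of Lemma \ref{lem:sym}, we have $e_x\Tor_2\ne0$. So $x$ lies on a cycle occurring in $w$, and $e_x\Tor_\ell e_x\ne0$ by Lemma \ref{lem:tor}. By Lemma \ref{lem:sym} this space has weights $0$ and $1$ only, and $e_x\Tor_j^\Lambda(S,S)e_x\ne0$ for $j=\ell$ or $j=d+1-\ell$. This is a contradiction. We do not know whether Theorem \ref{thm:converse} holds for $\ell<n_{d+1}$ with no assumption on $Q$.
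\end{remark}

\section{Examples}

We finish with examples on both sides of Theorem B. We use the following result of Minamoto and Mori \cite[Section 4]{MM}. Let $B$ be a connected graded Artin--Schelter regular algebra of dimension $d+1$ and Gorenstein parameter $g$. Then its Beilinson algebra $(B_{j-i})_{0\le i,j<g}$ is $d$-representation infinite. Its higher preprojective algebra is $\bigoplus_{t\ge0}(B_{tg+j-i})_{0\le i,j<g}$, twisted by the Nakayama automorphism of $B$.

\begin{example}
For every $N\ge3$ and every even $d=2q$, Theorem \ref{thm:nkos} applies to non-Koszul algebras of both representation types.

(a) The path algebra of the linearly oriented quiver with $qN+1$ vertices, modulo all paths of length $N$, is $N$-Koszul and $d$-representation finite \cite{V,ST}. The case $q=2$, $N=4$ is the example at the end of \cite[Section 3]{GI}. As found there, the superpotential has degree $9$ and the derivatives have order $5$.

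(b) In characteristic $0$, the algebra on $qN+1$ generators whose relations are the antisymmetrizers of degree $N$ is $N$-Koszul and Artin--Schelter regular of dimension $d+1$ \cite[Theorem 1.1]{BM}. Its Beilinson algebra is $d$-representation infinite. It is $N$-Koszul, since the minimal resolutions of its simple modules are truncations of the Koszul resolution.
\end{example}

Now let $d\ge3$ and
\[B=\frac{\F\langle a,b\rangle}{([a,[a,b]],\,[b,[a,b]])}\otimes_\F\F[x_1,\dots,x_{d-2}],\]
with all generators in degree $1$. This is the enveloping algebra of a graded nilpotent Lie algebra with basis $a,b,[a,b],x_1,\dots,x_{d-2}$. So it is Artin--Schelter regular of dimension $d+1$ and Gorenstein parameter $d+2$, with trivial Nakayama automorphism. Its Beilinson algebra $\Lambda$ has an acyclic quiver and is $d$-representation infinite. In particular it satisfies \eqref{van}. The quiver of $\Pi$ has vertex set $\mathbb Z/(d+2)$ and arrows $a,b,x_1,\dots,x_{d-2}:i\to i+1$, and the relations are those of $B$. Let $\widehat\Pi$ be the $\rr$-adic completion of $\Pi$.

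\begin{theorem}\label{thm:counter}
Let $Q'$ be a finite quiver and $k\ge0$. Let $w=\sum_\ell w_\ell$ be a formal sum, where $w_\ell$ is a linear combination of cycles of length $\ell$ with $\rho w_\ell=\pm w_\ell$. Assume that the derivatives $\partial_pw$, for paths $p$ of length $k$, lie in the square of the arrow ideal. Then $\widehat\Pi$ is not isomorphic to the quotient of the completed path algebra of $Q'$ by the closed ideal that they generate.
\end{theorem}

\begin{proof}
An isomorphism would preserve Jacobson radicals, so it would induce an isomorphism of associated graded algebras. The algebra $\Pi$ is graded by path length, so $\gr\widehat\Pi=\Pi$. We could therefore identify the span of the arrows of $Q'$ with $\ov V$, and the space $R\subseteq\ov V^2$ of quadratic relations of $\Pi$ with the span of the elements $\partial_pw_{k+2}$.

Since $ax_1=x_1a$ in $B$, we have $R\ne0$, and hence $w_{k+2}\ne0$. By rotation, $w_{k+2}\in R_{k+2}$. Lemma \ref{lem:tor} with $N=2$ now gives $\Tor^\Pi_{k+2}(S,S)\ne0$. As $\Pi$ has global dimension $d+1$ by \cite[Corollary 4.14]{GI}, we get $k+2\le d+1$. But $w_{k+2}$ is a nonzero combination of cycles of length $k+2$, and every nontrivial cycle of $\ov Q$ has length at least $d+2$.
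\end{proof}

Corollary \ref{cor:main} nevertheless applies to this algebra: $\Pi=\F\ov Q/\JJ(W)$ for the segmented superpotential \eqref{explicit}.

\end{document}
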